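\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Solvability of the Protter--Morawetz problem for equations of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient conditions are obtained for the weak
solvability of the boundary value problem posed by Protter in 1954
for equations of Tricomi type in $n+1\geq 3$ variables. The elliptic
part of the domain is assumed to be star-shaped with respect to the
natural dilations. Solutions are unique, and they exist precisely
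when the forcing function satisfies an infinite family of independent
orthogonality conditions, $\lfloor (n+2\ell)/4\rfloor$ for each
spherical harmonic of degree $\ell$. For generic smooth forcing
supported in a ball of the hyperbolic region there is no solution,
even if arbitrary growth is allowed at the inner characteristic cone.

\medskip

\noindent\textbf{Key words}. Equations of mixed elliptic-hyperbolic
type, Protter--Morawetz problem, Tricomi equation, star-shaped domain,
Radon transform

\medskip

\noindent\textbf{AMS subject classifications}. 35M12, 35D30, 44A12
\end{abstract}

\section{Introduction}

A boundary value problem for an elliptic-hyperbolic equation may be
well posed in the plane and yet behave quite differently when its
domain is rotated about an axis. The classical test case is
\begin{equation}\label{eq}
Lu\equiv K(y)\Delta_xu+u_{yy}=f,\qquad K(y)=|y|^m\operatorname{sgn}y,
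\end{equation}
where $x\in\R^n$ and $m>0$. This is the Gellerstedt equation, and for
$m=1$ it is the Tricomi equation. Put
\[
\kappa=\frac{2}{m+2}\in(0,1),\qquad \tau=\tau(y)=\kappa|y|^{1/\kappa}.
\]
The domain $\Omega$ is bounded in the elliptic half-space $y>0$ by a
cap $\Sigma_0$ which spans the unit sphere of the plane $y=0$. In the
hyperbolic half-space it is bounded by the characteristic cones
\[
\Sigma_1:\ |x|=1-\tau,\qquad \Sigma_2:\ |x|=\tau\qquad (0\leq\tau\leq 1/2).
\]
The boundary condition is
\begin{equation}\label{bc}
u=0\ \mbox{ on }\ \Sigma_0\cup\Sigma_1 .
\end{equation}

For $n=1$ this is a form of the Guderley--Morawetz problem, for which
Morawetz \cite{Mo1} constructed weak solutions and Lax and Phillips
\cite{LaP1} showed those solutions to be strong. The multidimensional
version was proposed by Protter \cite{Pr} in 1954 and is known as the
\emph{Protter--Morawetz problem}. Aziz and Schneider \cite{AS} proved
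the uniqueness of sufficiently regular solutions in $\R^3$, under
geometric conditions on the boundary. The question of existence has
remained open; see \cite{LPP}, \cite{Mo2}, and \cite{PPT} for
background.

Most of the later work concerns a variant in which the elliptic region
is discarded and data are placed on the disc $y=0$. Tong \cite{To}
found that the adjoint of that purely hyperbolic problem has infinitely
many null solutions in the case of the wave equation. Its solvability
conditions and singular solutions have been studied in detail,
including the degenerate hyperbolic case \cite{PPT}, \cite{PS}.
Aldashev \cite{Al} has reported nonuniqueness for a related problem of
Lavrent'ev--Bitsadze type. But for the mixed problem (\ref{eq}),
(\ref{bc}) with $n\geq2$ we know of no general existence theorem, and
of no determination of the cokernel.

Both are supplied in Sec.\ 2. We show that a weak solution exists if
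and only if $f$ is orthogonal to an infinite, linearly independent
family of solutions to the homogeneous adjoint problem. The family has
exactly $\lfloor (n+2\ell)/4\rfloor$ members for each spherical
harmonic of degree $\ell$. The solution is unique and depends
continuously on $f$. So the problem is semi-Fredholm, and it is
ill posed for every $n\geq2$. The cap must be star-shaped, but it need
not be smooth or rotationally symmetric.

Our starting point is the method used by Otway \cite{O} for the closed
Dirichlet problem in the cold plasma model, which goes back to Didenko
\cite{D} and to Lupo, Morawetz, and Payne \cite{LMP}, \cite{LP}. In that
method a test function is produced by solving a transport equation
along a flow of dilations, and it inherits the boundary condition
because the domain is star-shaped. We find that the effect of the
hyperbolic region on the elliptic one is described by an explicit
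function of the generator of the same flow. The transport equation then
yields an estimate which is uniform over all spherical harmonics.

The function in question is computed by applying Tricomi's relation
between Cauchy data \cite{T} to the Radon transform of the solution.
This use of the Radon transform is modeled on the translation
representation of Lax and Phillips \cite{LaP2}. A dependence on the
dimension modulo 4, and finite-dimensional obstructions of the kind
found here, are familiar from exterior energy estimates for the radial
wave equation \cite{CKS}, \cite{KLLS}.

One might hope to restore solvability by admitting solutions which are
singular at the vertex of $\Sigma_2$. In Sec.\ 3 we show that this is
not possible for general smooth $f$.

\subsection{Remarks on the physical background}

The plane problem arises when transonic flow past a profile is written
in hodograph variables. The absence of data on $\Sigma_2$ corresponds
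to a gap in the profile, and uniqueness theorems for such problems
underlie Morawetz's proof that shock-free flows are unstable under
perturbations of the profile; see \cite{C} for a survey.

The effect of additional dimensions can be seen from the rays of
eq.\ (\ref{eq}), which are the curves $x=x_0\pm\tau\omega$, $y\leq0$,
with $|\omega|=1$. If $n=1$ and $0<|x_0|<1$, one branch ends on
$\Sigma_1$ and the other on $\Sigma_2$, so each ray receives one
boundary condition. If $n\geq2$ we may take $\omega$ perpendicular to
$x_0$. Then both branches end on $\Sigma_1$, and the ray receives two.

Throughout, $n\geq2$, $B$ is the open unit ball of $\R^n$, and
$B'=B\setminus\{0\}$. The elliptic region $\Omega^+$ is a bounded
subset of $\{y>0\}$ such that $\Omega^+_*=\Omega^+\cup(B\times\{0\})$
is relatively open in $\{y\geq0\}$, and $\Sigma_0$ is the relative
boundary of $\Omega_*^+$. We write
\[
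\Omega^-=\{y<0,\ \tau<|x|<1-\tau\},\qquad
\Omega=\Omega^+\cup(B'\times\{0\})\cup\Omega^- .
\]
Functions may be complex-valued.

\section{Weak solutions to the Protter--Morawetz problem}

Let $\E$ be the completion of $C_0^\infty(\{y\geq0\})$ in the norm
\[
\|u\|=\left[\iint_{y>0}\left(K|\nabla_xu|^2+|u_y|^2\right)dxdy\right]^{1/2},
\]
with inner product $\langle\ ,\ \rangle$. Let $\HH$ be the closure of
$C_0^\infty(\Omega^+_*)$ in $\E$. We write $u|_0$ for the trace on the
sonic plane $y=0$, and $(\ ,\ )$ for the pairing which extends the
inner product of $L^2(\R^n)$. Integration in $y$ shows that the $L^2$
norms of $u$ and $u|_0$ are bounded by $C\|u\|$ for $u\in\HH$.

Put
\[
\mathcal C=\{y<0,\ |x|>\tau\},\qquad
\mathcal C_1=\{y<0,\ |x|>\max(\tau,1-\tau)\}.
\]
Thus $\mathcal C_1$ is the part of $\mathcal C$ which lies beyond
$\Sigma_1$. Given $f\in L^2(\Omega)$, a \emph{weak solution} of
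(\ref{eq}), (\ref{bc}) is a function $u\in L^2(\Omega)$ such that
$u|_{\Omega^+}\in\HH$ and
\begin{equation}\label{weak}
\iint_\Omega u\,L\phi\,dxdy=\iint_\Omega f\phi\,dxdy\qquad
\forall\,\phi\in C_0^\infty(\Omega\cup\mathcal C).
\end{equation}
The test functions need not vanish on $\Sigma_1$. So (\ref{weak}) says
that the equation persists when $u$ and $f$ are extended by zero across
that surface. The conormal derivative on a characteristic surface is
tangential; hence every solution of (\ref{eq}), (\ref{bc}) in
$C^2(\Omega)\cap C^1(\overline\Omega)$ is a weak solution.

Let $\mathcal A$ be the solution of $\mathcal A''=K\mathcal A$ which
decays as $y\to+\infty$ and has $\mathcal A(0)=1$. For $y>0$ it is a
multiple of $\tau^{\kappa/2}$ times the Macdonald function of order
$\kappa/2$, so
\begin{equation}\label{airy}
\mathcal A(y)=c\int_1^\infty e^{-\tau z}(z^2-1)^{-(1+\kappa)/2}dz .
\end{equation}
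Put $\gamma=-\mathcal A'(0)>0$. With a hat denoting the Fourier
transform in $x$, define
\[
\widehat{P\varphi}(\xi,y)=\hat\varphi(\xi)\mathcal A(|\xi|^\kappa y),
\qquad \Lambda=\gamma(-\Delta_x)^{\kappa/2}.
\]
Then $LP\varphi=0$ and $\langle P\varphi,v\rangle=(\Lambda\varphi,v|_0)$.
This gives the orthogonal decomposition
\begin{equation}\label{decomp}
\E=\E_0\oplus P\dot H^{\kappa/2},
\end{equation}
where $\E_0$ consists of the functions with zero trace and $\dot H^s$
is the homogeneous Sobolev space on $\R^n$. In the variable $\tau$,
$P$ is the extension operator of \cite{CS}. Its kernel is a multiple of
$y(|x|^2+\tau^2)^{-(n+\kappa)/2}$.

Set $a=(n-\kappa)/2$. The dilations
\[
U_tu(x,y)=e^{at}u(e^tx,e^{\kappa t}y)
\]
form a unitary group on $\E$ which respects (\ref{decomp}). Its
generator is the skew-adjoint operator
\[
D=a+x\cdot\nabla_x+\kappa y\partial_y .
\]
We use the same letters for the induced operators on traces. The
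kernel of $D$ is trivial, as a nonzero invariant function has infinite
energy. Following \cite{LP} and \cite{O}, we call $\Omega^+$
\emph{star-shaped} if it is mapped into itself by
$(x,y)\mapsto(e^{-t}x,e^{-\kappa t}y)$ for all $t\geq0$. In that case
\begin{equation}\label{star}
U_t\HH\subset\HH\qquad\forall\,t\geq0 .
\end{equation}

On traces, $D$ is diagonalized by the Mellin transform. Fix a real
orthonormal basis $\{Y\}$ of spherical harmonics on $S^{n-1}$. The
degree of $Y$ is always denoted by $\ell$, and
\[
N=n+2\ell .
\]
For $\varphi=\sum\varphi_Y(r)Y$, where $r=|x|$, put
\[
\tilde\varphi_Y(\sigma)=\int_0^\infty\varphi_Y(r)\,r^{a-\sigma-1}dr .
\]
Then $D$ becomes multiplication by $\sigma$. Fix
$0<\varepsilon<\frac12\min(\kappa,1-\kappa)$. The unitary Fourier
transform takes $r^{z-n/2}Y$ to
\[
i^{-\ell}\,2^z\,\frac{\Gamma(N/4+z/2)}{\Gamma(N/4-z/2)}\,|\xi|^{-z-n/2}Y;
\]
see, \emph{e.g.}, \cite{Y}. It follows that the Mellin transform of
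$r^\kappa\Lambda\varphi$ is $h_N\tilde\varphi_Y$, where
\[
h_N(\sigma)=2^\kappa\gamma\,
\frac{\Gamma\left(\frac{N+\kappa+2\sigma}{4}\right)\Gamma\left(\frac{N+\kappa-2\sigma}{4}\right)}
{\Gamma\left(\frac{N-\kappa+2\sigma}{4}\right)\Gamma\left(\frac{N-\kappa-2\sigma}{4}\right)} .
\]
By Stirling's formula, $|h_N|\asymp(1+\ell+|\sigma|)^\kappa$ for
$|\re\sigma|\leq\varepsilon$, and
\begin{equation}\label{norms}
\|\varphi\|^2_{\dot H^{\kappa/2+b}}\asymp\sum_Y\int_{\re\sigma=b}
(1+\ell+|\sigma|)^{\kappa+2b}\,|\tilde\varphi_Y|^2\,|d\sigma|,
\qquad 0\leq b\leq\varepsilon .
\end{equation}
Let $\mathfrak H_-$ and $\mathfrak H_+$ be the $L^2$ Hardy spaces of
the left and right half-planes. For $\varphi\in\dot H^{\kappa/2}$ the
Paley--Wiener Theorem, in the variable $\log r$, gives
\begin{align}
\operatorname{supp}\varphi\subset\overline B
&\iff(1+\ell-\sigma)^{\kappa/2}\tilde\varphi_Y\in\mathfrak H_-\quad\forall\,Y,\label{pw1}\\
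\operatorname{supp}\Lambda\varphi\subset\overline B
&\iff(1+\ell-\sigma)^{-\kappa/2}h_N\tilde\varphi_Y\in\mathfrak H_-\quad\forall\,Y,\label{pw2}\\
\Lambda\varphi=0\mbox{ for }r<r_0
&\ \Longrightarrow\ r_0^\sigma(1+\ell+\sigma)^{-\kappa/2}h_N\tilde\varphi_Y\in\mathfrak H_+\quad\forall\,Y.\label{pw3}
\end{align}

\subsection{The hyperbolic region}

We recall the basic facts about the Cauchy problem for $L$ in
$y\leq0$. It is solved by the Fourier transform in $x$, and signals
travel a distance at most $|\tau(y)-\tau(y')|$ between the levels $y$
and $y'$. In particular, a solution is determined in $\mathcal C$ by
its Cauchy data on $\{y=0,\ x\neq0\}$. Put
\[
\varpi=(1+|\xi|)^\kappa+|\xi||y|^{m/2},\qquad
I=\left(\varpi|\hat w|^2+\varpi^{-1}|\hat w_y|^2\right)^{1/2}.
\]
On bounded intervals of $y\leq0$ we have, uniformly in $\xi$,
\begin{equation}\label{energy}
I(y)\leq CI(y')+C\left|\int_{y'}^y\varpi^{-1/2}|\widehat{Lw}|\,dy\right| .
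\end{equation}
Indeed, rescaling $y$ by $|\xi|^\kappa$ reduces the homogeneous
equation to $q''+|y|^mq=0$. Its solutions are $O(|y|^{-m/4})$ at
infinity, with derivatives $O(|y|^{m/4})$, and its Wronskian is
constant.

Let $\Theta$ be the operator which multiplies $\tilde\varphi_Y$, on
the line $\re\sigma=0$, by
\begin{equation}\label{theta}
\Theta_N(\sigma)=\frac{\sin\frac\pi4(N+2\sigma+\kappa)}{\sin\frac\pi4(N+2\sigma-\kappa)} .
\end{equation}
This function depends on $\ell$ only through its parity. It is bounded
and holomorphic for $|\re\sigma|\leq\varepsilon$. By (\ref{norms}),
$\Theta$ is bounded on $\dot H^{\kappa/2}$ and on
$\dot H^{\kappa/2}\cap\dot H^{\kappa/2+\varepsilon}$.

\begin{lemma}\label{L1}
Let $Lw=0$ for $y<0$, with Cauchy data $w|_0=\varphi$ and $w_y|_0=\nu$
supported in $\overline B$. Suppose that $\varphi\in\dot H^{\kappa/2}$
and that the distribution $\nu$ is of class $H^{-\kappa/2}$ near the
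origin. Then $w$ vanishes in $\mathcal C_1$ if and only if
$\nu=\Lambda\Theta\varphi$.
\end{lemma}

\emph{Proof}. Both conditions may be tested on one harmonic at a time,
so we assume that the data involve a single $Y$. The Radon transform of
$w$ over the hyperplanes $x\cdot\omega=s$ then has the form
$W(s,y)Y(\omega)$, where $W$ has the parity of $\ell$ in $s$ and
\[
W_{yy}=|y|^mW_{ss}.
\]
Denote the Cauchy data of $W$ by $W_0$ and $W_1$. They are supported
in $[-1,1]$.

Helgason's Support Theorem \cite{He} states that a compactly supported
distribution is supported in a closed ball if its Radon transform
vanishes on the hyperplanes which miss that ball. So $w=0$ in
$\mathcal C_1$ if and only if
\begin{equation}\label{Wzero}
W=0\quad\mbox{for }s>\max(\tau,1-\tau).
\end{equation}

Let $\partial_-^q$ denote convolution with $s_-^{-q-1}/\Gamma(-q)$. For
$q>0$ its Fourier multiplier is $(-i\lambda)^q$, with the principal
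branch. These operators form a group on the distributions whose support
is bounded above, and they preserve the supremum of the support. Put
$h=W_1-\gamma\partial_-^\kappa W_0$. We claim that
\begin{align}
W={}&c\int_1^\infty W_0(s+\tau z)(z^2-1)^{-(1+\kappa)/2}dz\nonumber\\
&+c'y\int_{-1}^1h(s+\tau z)(1-z^2)^{-(1-\kappa)/2}dz,\label{darboux}
\end{align}
where $c'>0$. The second term is Darboux's formula for the solution
with data $(0,h)$. By (\ref{airy}), the Fourier multiplier of the first
term is the analytic continuation of $\mathcal A(\mu^\kappa|y|)$ from
$\mu>0$ to $\mu=-i\lambda$. So the first term is the solution with data
$(W_0,\gamma\partial_-^\kappa W_0)$, which proves the claim.

The first term of (\ref{darboux}) vanishes for $s+\tau>1$. If $h=0$ for
$s>0$, then the second term vanishes for $s>\tau$. The converse follows
from Titchmarsh's Convolution Theorem, applied at a fixed level
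$\tau>1/2$. Thus (\ref{Wzero}) is equivalent to Tricomi's relation
\begin{equation}\label{tricomi}
W_1=\gamma\partial_-^\kappa W_0\quad\mbox{for }s>0 .
\end{equation}

Put $p=(n-1-\kappa)/2$. The Fourier transforms of $W_0Y$ and $W_1Y$ in
$s$ are, up to a common factor, $\hat\varphi(\lambda\omega)$ and
$\hat\nu(\lambda\omega)$. Hence $W_0\in H^{p+\kappa}(\R)$, and
$\nu\in\dot H^{-\kappa/2}$ if and only if $W_1\in H^p(\R)$. Now $W_1$
is of class $H^p$ near $s=0$. For the part of $\nu$ near the origin
this holds by hypothesis. The remaining part is smooth in the angular
variables and vanishes near the origin, so its Radon transform is
smooth near $s=0$. If (\ref{tricomi}) holds, then $W_1$ is also of
class $H^p$ for $s>0$, and by parity for $s<0$. So either of the two
conditions in the lemma implies that $\nu=\Lambda\psi$ for some
$\psi\in\dot H^{\kappa/2}$, and we may assume this.

Applying $\partial_-^p$, we see that (\ref{tricomi}) holds if and only
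if the square-integrable function
\[
G(\lambda)=(-i\lambda)^p|\lambda|^\kappa\hat\psi(\lambda\omega)
-(-i\lambda)^{p+\kappa}\hat\varphi(\lambda\omega)
\]
belongs to the Hardy space of the upper half-plane. Here $\omega$ is
any point at which $Y\neq0$. For $\lambda>0$, expand $G(\pm\lambda)$,
$\lambda^{p+\kappa}\hat\psi(\lambda\omega)$, and
$\lambda^{p+\kappa}\hat\varphi(\lambda\omega)$ in the powers
$\lambda^{-1/2-\sigma}$, $\re\sigma=0$. Call the coefficients
$G_\pm(\sigma)$, $\Psi(\sigma)$, and $\Phi(\sigma)$. The operator $D$
acts on $\Psi$ and $\Phi$ as multiplication by $\sigma$, and
\[
G_\pm=(\pm1)^\ell\left(e^{\mp i\pi p/2}\Psi-e^{\mp i\pi(p+\kappa)/2}\Phi\right).
\]
By the Paley--Wiener Theorem for the strip $0<\im\log\lambda<\pi$,
membership in the Hardy space is equivalent to
$G_-=e^{-i\pi(1/2+\sigma)}G_+$. That identity reduces to
\[
\Psi\,\sin\frac\pi2\left(p+\ell+\frac12+\sigma\right)
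=\Phi\,\sin\frac\pi2\left(p+\kappa+\ell+\frac12+\sigma\right),
\]
which says that $\psi=\Theta\varphi$. This proves Lemma \ref{L1}.

\bigskip

The normal derivative prescribed by Lemma \ref{L1} need not be
supported in $\overline B$. The obstruction lies at the negative
numbers
\[
\sigma_j=2j-\frac{N-\kappa}{2},\qquad j\in\mathbb Z,\quad 1\leq j<N/4 .
\]

\begin{lemma}\label{L2}
Let $\varphi\in\dot H^{\kappa/2}$ be supported in $\overline B$. Then
$\Lambda\Theta\varphi$ is supported in $\overline B$ if and only if
$\tilde\varphi_Y(\sigma_j)=0$ for every $Y$ and every $1\leq j<N/4$.
\end{lemma}

\emph{Proof}. The reflection formula for the gamma function gives
\[
h_N\Theta_N=2^\kappa\gamma\,
\frac{\Gamma\left(\frac{N+\kappa-2\sigma}{4}\right)\Gamma\left(1-\frac{N-\kappa+2\sigma}{4}\right)}
{\Gamma\left(\frac{N-\kappa-2\sigma}{4}\right)\Gamma\left(1-\frac{N+\kappa+2\sigma}{4}\right)} .
\]
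In the half-plane $\re\sigma\leq0$ this function is
$O(|\sigma|^\kappa)$ at infinity. Its poles there are exactly the
points $\sigma_j$, and they are simple. The assertion follows from
(\ref{pw1}) and (\ref{pw2}).

\bigskip

We can now eliminate the hyperbolic region. Extend $f|_{\Omega^-}$ by
zero to $y<0$, and let $u_0$ be the solution of $Lu_0=f$ in $y<0$ which
vanishes for $\tau\geq1/2$. It is supported in $|x|\leq1-\tau$. Its
Cauchy data $\varphi_0=u_0|_0$ and $\nu_0=u_{0y}|_0$ are supported in
$\overline B$, and (\ref{energy}) gives
\begin{equation}\label{u0}
\|u_0\|_{L^2}+\|\varphi_0\|_{H^\kappa}+\|\nu_0\|_{L^2}\leq C\|f\|_{L^2(\Omega)} .
\end{equation}
Consequently the distribution
\begin{equation}\label{g}
g=(\Lambda\Theta\varphi_0-\nu_0)|_B
\end{equation}
lies in $H^{\varepsilon-\kappa/2}(B)$, with norm at most
$C\|f\|_{L^2(\Omega)}$.

Let $A$ be the bounded operator on $\E$ which is the identity on
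$\E_0$ and takes $P\varphi$ to $P(1+\Theta)\varphi$. Consider the
equation
\begin{equation}\label{reduced}
\langle Au,v\rangle=F(v)\equiv-\iint_{\Omega^+}f\bar v\,dxdy+(g,v|_0)
\qquad\forall\,v\in\HH .
\end{equation}

\begin{lemma}\label{L3}
A function $u\in\HH$ with trace $\varphi$ extends to a weak solution of
(\ref{eq}), (\ref{bc}) if and only if it satisfies (\ref{reduced}), with
$g$ given by (\ref{g}), and
\begin{equation}\label{moments}
\tilde\varphi_Y(\sigma_j)=\tilde\varphi_{0,Y}(\sigma_j)
\qquad\forall\,Y,\quad1\leq j<N/4 .
\end{equation}
The extension is unique, and
$\|u\|_{L^2(\Omega)}\leq C\left(\|u\|+\|f\|_{L^2(\Omega)}\right)$.
\end{lemma}

\emph{Proof}. Let $u$ be a weak solution, extended by zero to
$\mathcal C$. Locally $u_{yy}=f-K\Delta_xu$ is square-integrable in $y$
with values in $H^{-2}$. So $u$ has distributional Cauchy data
$(\varphi,\nu)$ on $B$ from above and $(\varphi_1,\nu_1)$ on
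$\R^n\setminus\{0\}$ from below. The two pairs agree on $B'$, and the
second vanishes for $|x|>1$. Green's formula gives
\begin{equation}\label{green}
\langle u,v\rangle+(\nu,v|_0)=-\iint_{\Omega^+}f\bar v\,dxdy
\qquad\forall\,v\in C_0^\infty(\Omega^+_*).
\end{equation}
Taking for $v$ cut-off extensions $P\eta$, we find that
$\nu\in H^{-\kappa/2}_{\rm loc}(B)$.

We check that $\varphi_1$ has no part concentrated on $|x|=1$. Let
$\zeta\in C_0^\infty(\R^n\setminus\{0\})$ and $q=\widehat{\zeta u}$.
For small negative $y$,
\[
|q_{yy}|\leq\left(1+|y|^m(1+|\xi|)^2\right)q_1,\qquad q_1\in L^2(d\xi dy).
\]
Apply the elementary inequality
\[
d\,|q(\xi,0)|^2\leq C\int_{-d}^0\left(|q|^2+d^4|q_{yy}|^2\right)dy
\]
with $d$ a small multiple of $(1+|\xi|)^{-\kappa}$, and integrate in
$\xi$. As $\kappa(m+2)=2$, the result is that
$\zeta\varphi_1\in H^{-\kappa/2}$. Since $\kappa<1$, no nonzero element
of that space is supported on a sphere. Hence $\varphi_1=\varphi$.

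Extend $\nu$ to $\R^n$ by setting $\nu=\nu_1$ away from the origin. In
$\mathcal C$, $u-u_0$ coincides with the solution $w$ of $Lw=0$ having
data $(\varphi-\varphi_0,\nu-\nu_0)$. So $w$ vanishes in
$\mathcal C_1$, and Lemma \ref{L1} gives
\begin{equation}\label{nu}
\nu=\nu_0+\Lambda\Theta(\varphi-\varphi_0).
\end{equation}
Substituting this in (\ref{green}) we obtain (\ref{reduced}), and
Lemma \ref{L2} yields (\ref{moments}). Moreover, $u=u_0+w$ in
$\Omega^-$ is determined by $\varphi$ and $f$. It satisfies the stated
bound by (\ref{energy}) and (\ref{u0}).

Conversely, assume (\ref{reduced}) and (\ref{moments}), and define
$\nu$ by (\ref{nu}). It is supported in $\overline B$ by Lemma
\ref{L2}. Define $w$ as before. Then $u_0+w$ is locally
square-integrable, and it vanishes in $\mathcal C_1$ by Lemma \ref{L1}.
Equation (\ref{reduced}) implies (\ref{green}), so the Cauchy data of
$u$ and $u_0+w$ agree on $B$. Putting $u=u_0+w$ in $\Omega^-$ therefore
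gives (\ref{weak}). This proves Lemma \ref{L3}.

\subsection{An auxiliary problem}

In this subsection $\Omega^+$ is star-shaped. We study
eq.\ (\ref{reduced}) for arbitrary $f\in L^2(\Omega^+)$ and
$g\in H^{\varepsilon-\kappa/2}(B)$, and we denote the sum of their
norms by $M$.

Put $\delta=\pi\kappa/4$. For real $k$, eq.\ (\ref{theta}) gives
\begin{equation}\label{symbol}
1+\Theta_N(ik)=2\cos\delta\;
\frac{\cos\delta\cosh\pi k-\cos\left(\frac{\pi N}2-\delta\right)-i\sin\delta\sinh\pi k}
{\cosh\pi k-\cos\left(\frac{\pi N}2-2\delta\right)} .
\end{equation}
In particular,
\begin{equation}\label{sign}
k\,\im\Theta_N(ik)\leq0 .
\end{equation}
Call $Y$ \emph{critical} if $N$ is divisible by 4. Because
$0<\delta<\pi/4$, the real part of (\ref{symbol}) is bounded below by a
positive constant if $Y$ is not critical. If $Y$ is critical, then
$1+\Theta_N$ has a simple zero at $\sigma=0$, and
\begin{equation}\label{crit}
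\re\left(1+\Theta_N(ik)\right)\asymp|1+\Theta_N(ik)|^2\asymp\frac{k^2}{1+k^2}.
\end{equation}
Thus $A$ fails to be coercive whenever $n$ is even. In Protter's case
$n=2$, every harmonic of odd degree is critical.

Let $\E^\sharp$ be the completion of $\E$ in the norm
\[
\|u\|_\sharp=\left(\re\langle Au,u\rangle\right)^{1/2},
\]
and let $\V$ be the closure of $\HH$ in $\E^\sharp$. An element of
$\E^\sharp$ consists of a component in $\E_0$ and a family of functions
$\tilde\varphi_Y(ik)$. The norm of that family is given by
(\ref{norms}) with $b=0$, with the extra weight $k^2/(1+k^2)$ for
critical $Y$. By (\ref{crit}), $A$ extends to a bounded operator from
$\E^\sharp$ to $\E$.

As in \cite{D}, \cite{LMP}, and \cite{O}, we now solve a transport
equation. For $u\in\HH$ and $\mu>0$ consider the problem
\begin{equation}\label{aux}
(\mu-D)v=u\ \mbox{ in }\Omega^+,\qquad v=0\ \mbox{ on }\Sigma_0 .
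\end{equation}
Its solution is $v=\int_0^\infty e^{-\mu t}U_tu\,dt$, which lies in
$\HH$ by (\ref{star}). Put
\[
T_\mu u=u-\mu v=-Dv,\qquad T=T_1 .
\]
As a function of $D$, the operator $T_\mu$ has the symbol
$\sigma/(\sigma-\mu)$. So it extends to a bounded injective operator
from $\E^\sharp$ to $\E$, and
\begin{equation}\label{TV}
T_\mu\V\subset\HH .
\end{equation}
If $u\in\E$, then $T_\mu u\to u$ in $\E$ as $\mu\to0$. Hence
$\V\cap\E=\HH$.

\begin{lemma}\label{L4}
Equation (\ref{reduced}) has a unique solution $u\in\V$, and
$\|u\|_\sharp\leq CM$.
\end{lemma}

\emph{Proof}. The operator $U_t$ multiplies the $L^2$ norm on the
half-space by $e^{-\kappa t}$. It multiplies the $\dot H^s$ norm of the
trace by $e^{(s-\kappa/2)t}$. Taking $s=0$ and $s=\kappa/2-\varepsilon$,
we obtain
\[
|F(U_t\phi)|\leq CMe^{-\varepsilon t}\|\phi\|
\qquad\forall\,\phi\in\HH,\quad t\geq0 .
\]
Given $\phi\in\HH$, let $v$ solve (\ref{aux}) with $\mu=1$ and
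right-hand side $\phi$. Then $\phi=T\phi+v$ and
$\frac{d}{dt}U_tv=-U_tT\phi$. Therefore
\[
F(\phi)=F(T\phi)+\int_0^\infty F(U_tT\phi)\,dt,
\]
and so
\begin{equation}\label{Fbound}
|F(\phi)|\leq CM\|T\phi\|\leq CM\|\phi\|_\sharp .
\end{equation}

For $\phi\in\HH$, the functional $u\mapsto\langle Au,\phi\rangle$ is
bounded on $\V$. It is therefore represented by an element
$S\phi\in\V$. Taking $u=\phi$ shows that
$\|\phi\|_\sharp\leq\|S\phi\|_\sharp$. By (\ref{Fbound}), the map
$S\phi\mapsto F(\phi)$ is well defined and has norm at most $CM$. The
Hahn--Banach and Riesz Theorems now provide a solution with the
required bound.

For uniqueness, note that the symbol of $T$ at $\sigma=ik$ is
$(k^2-ik)/(1+k^2)$. Its real part equals the square of its modulus. By
(\ref{sign}), the product of its imaginary part with that of
$1+\Theta_N(ik)$ is nonnegative. It follows that
\[
\re\langle Au,Tu\rangle\geq\|Tu\|_\sharp^2
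\]
on $\E$, and by continuity on $\E^\sharp$. If $u\in\V$ solves
(\ref{reduced}) with $F=0$, then $Tu$ is an admissible test function by
(\ref{TV}). Hence $Tu=0$ and $u=0$. This proves Lemma \ref{L4}.

\bigskip

Let $u$ be the solution just found, and put $z=(Tu)|_0$. This function
is supported in $\overline B$. By (\ref{pw1}), the formula
\begin{equation}\label{cont}
\tilde\varphi_Y(\sigma)=\frac{\sigma-1}{\sigma}\,\tilde z_Y(\sigma)
\end{equation}
extends $\tilde\varphi_Y$ holomorphically to $\re\sigma<0$. Its value
at any point of that half-plane is a bounded linear functional of
$(f,g)$. Write
\[
Au=u^0+P\psi,\qquad u^0\in\E_0,\qquad
\tilde\psi_Y=(1+\Theta_N)\tilde\varphi_Y .
\]
The solution may have infinite energy at the vertex. The next lemma
decides when this happens, by the kind of Mellin argument which is
standard at conical points \cite{K}.

\begin{lemma}\label{L5}
For each critical $Y$, the function $\tilde\psi_Y$ is holomorphic in
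the strip $|\re\sigma|<\varepsilon$, and $|\tilde\psi_Y(0)|\leq CM$.
The solution $u$ belongs to $\HH$ if and only if $\tilde\psi_Y(0)=0$
for every critical $Y$. In that case $\|u\|\leq CM$.
\end{lemma}

\emph{Proof}. Choose $\chi\in C_0^\infty(\Omega^+_*)$ equal to 1 near
the origin and independent of $y$ for small $y$. In (\ref{reduced})
take $v=\chi P\eta$, where $\eta$ is a Schwartz function. Since
$\chi u^0\in\E_0$ is orthogonal to $P\eta$, integration by parts gives
\[
\left(\chi(\Lambda\psi-g),\eta\right)
=-\iint_{\Omega^+}\left(\chi f+[L,\chi]u^0\right)\overline{P\eta}\,dxdy .
\]
The expression in parentheses on the right has $L^2$ norm at most $CM$,
and $\|P\eta\|_{L^2}$ is a constant multiple of
$\|\eta\|_{\dot H^{-\kappa/2}}$. So
$\chi(\Lambda\psi-g)\in\dot H^{\kappa/2}$, and the compactly supported
distribution $\chi\Lambda\psi$ lies in $H^{\varepsilon-\kappa/2}$. We
may thus write $\psi=\psi_1+\psi_2$, where
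\[
\psi_1=\Lambda^{-1}(\chi\Lambda\psi)\in\dot H^{\kappa/2}\cap\dot H^{\kappa/2+\varepsilon},
\qquad \psi_2\in\dot H^{\kappa/2},
\]
and $\Lambda\psi_2$ vanishes near the origin. All these norms are at
most $CM$.

We claim that for critical $Y$ the functions $\tilde\psi_Y$ extend
holomorphically to both sides of the imaginary axis, with
\begin{equation}\label{strip}
\sum_{Y\ \rm critical}\ \int_{\re\sigma=b}(1+\ell+|\sigma|)^\kappa
|\tilde\psi_Y|^2\,|d\sigma|\leq CM^2,\qquad|b|<\varepsilon .
\end{equation}
For $b\geq0$, apply (\ref{norms}) to $\psi_1$ and (\ref{pw3}) to
$\psi_2$. For $b\leq0$, use (\ref{cont}) and apply (\ref{pw1}) to $z$,
noting that $(1+\Theta_N)(\sigma-1)/\sigma$ is bounded and holomorphic
in the strip. The constants are independent of $Y$, because the $L^2$
norm of a Hardy function on a vertical line is at most its norm on the
boundary. This proves the claim. The two extensions have the same
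boundary values in $L^2$, so they join to form a holomorphic function.

By (\ref{strip}) and the mean value property, the sequence
\[
Z(\sigma)=\left((1+\ell)^{\kappa/2}\tilde\psi_Y(\sigma)\right)_{Y\ \rm critical}
\]
is a holomorphic function with square-summable values, of norm at most
$CM$ for $|\sigma|\leq\varepsilon/2$. We already know that
$\|u\|_\sharp\leq CM$. In view of (\ref{crit}), $u$ lies in $\E$ if and
only if
\[
\int_{|k|\leq\varepsilon/2}k^{-2}|Z(ik)|^2\,dk<\infty .
\]
This is equivalent to $Z(0)=0$, and then the Schwarz Lemma bounds the
integral by $CM^2$. As $\V\cap\E=\HH$, Lemma \ref{L5} follows.

\subsection{Main result}

\begin{theorem}\label{T1}
Let $n\geq2$ and $m>0$, and let $\Omega^+$ be star-shaped. There are
functions $v_{Y,j}\in L^2(\Omega)$, indexed by the spherical harmonics
$Y$ and the integers
\[
1\leq j\leq\left\lfloor\frac{n+2\ell}{4}\right\rfloor,\qquad\ell=\deg Y,
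\]
with the following properties.

a) For $f\in L^2(\Omega)$, the problem (\ref{eq}), (\ref{bc}) has a
weak solution if and only if $\iint_\Omega fv_{Y,j}\,dxdy=0$ for all
$Y$ and $j$.

b) The weak solution is unique, and
$\|u\|_{L^2(\Omega)}+\|u|_{\Omega^+}\|\leq C\|f\|_{L^2(\Omega)}$.

c) The functions $v_{Y,j}$ are linearly independent.

d) If $\Omega^+$ is invariant under rotations in $x$, then $v_{Y,j}$ is
the product of $Y(x/|x|)$ and a function of $|x|$ and $y$.
\end{theorem}

\emph{Proof}. Given $f$, define $g$ by (\ref{g}), and let $u\in\V$ be
the solution provided by Lemma \ref{L4}. Put
\[
J_{Y,j}(f)=
\begin{cases}
\tilde\varphi_Y(\sigma_j)-\tilde\varphi_{0,Y}(\sigma_j), & 1\leq j<N/4,\\
\tilde\psi_Y(0), & j=N/4 .
\end{cases}
\]
The second case occurs exactly when $Y$ is critical. By (\ref{u0}),
(\ref{cont}), and Lemma \ref{L5}, these are bounded linear functionals
on $L^2(\Omega)$. Define $v_{Y,j}$ by
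$J_{Y,j}(f)=\iint_\Omega fv_{Y,j}\,dxdy$.

Suppose that a weak solution exists. By Lemma \ref{L3} and the
uniqueness assertion of Lemma \ref{L4}, its restriction to $\Omega^+$
is $u$. Then all the functionals vanish, by Lemmas \ref{L3} and
\ref{L5}. Conversely, suppose that they all vanish. Then $u\in\HH$ by
Lemma \ref{L5}, and $u$ extends uniquely to a weak solution by Lemma
\ref{L3}. The same two lemmas give the estimate. This proves \emph{a)}
and \emph{b)}.

If $\Omega^+$ is rotationally invariant, then projection onto the
$Y$-component preserves $\HH$ and commutes with each step of the
construction. So $J_{Y,j}(f)$ depends only on the $Y$-component of $f$,
which is assertion \emph{d)}.

To prove \emph{c)}, suppose that a finite sum $\sum c_{Y,j}J_{Y,j}$
vanishes identically. Its value at $f$ has the form
\[
J(f|_{\Omega^+},g)-\sum_{j<N/4}c_{Y,j}\,\tilde\varphi_{0,Y}(\sigma_j),
\]
where $J$ collects the terms which involve $u$. The functional $J$ is
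defined and bounded on $L^2(\Omega^+)\times H^{\varepsilon-\kappa/2}(B)$.

Every pair $\varphi_0,\nu_0\in C_0^\infty(B')$ arises from some choice
of $f|_{\Omega^-}$. To see this, solve the homogeneous Cauchy problem
with these data, and obtain $u_0$ by cutting off the solution in $y$
sufficiently close to $y=0$. Taking $\varphi_0=0$, we find that $J$
vanishes on the dense subspace $L^2(\Omega^+)\times C_0^\infty(B')$.
Hence $J=0$. Letting $\varphi_0$ vary, we then conclude that
$c_{Y,j}=0$ for $j<N/4$, since distinct powers of $r$ are linearly
independent.

It follows that $\sum c_{Y,N/4}\tilde\psi_Y(0)=0$ for all data $(f,g)$
in (\ref{reduced}). So it is enough to find, for a given critical $Y$,
data for which $\psi$ involves only that harmonic and
$\tilde\psi_Y(0)\neq0$.

Let $\chi$ be as in Lemma \ref{L5}. Choose
$\eta=\eta_Y(r)Y\in C_0^\infty(B')$ with $\tilde\eta_Y(0)\neq0$,
supported in a closed ball about the origin near which $\chi=1$. Put
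\[
\varphi_\mu=(\mu-D)^{-1}\eta,\qquad u_\mu=\chi P\varphi_\mu\in\HH .
\]
The function $\varphi_\mu$ is supported in the same ball. By Green's
formula, $u_\mu$ solves (\ref{reduced}) with the data
\[
f_\mu=[L,\chi]P\varphi_\mu,\qquad
g_\mu=\Lambda(1+\Theta)\varphi_\mu-(1-\chi)\Lambda\varphi_\mu .
\]
Let $\mu\to0$. Then $\varphi_\mu$ converges in $L^2$, and
$P\varphi_\mu$ converges in $\E^\sharp$ by dominated convergence. The
kernels of $P$ and $\Lambda$ are regular away from their poles, and the
former has finite energy there. So $(1-\chi)P\varphi_\mu$ converges in
$\E$, while $f_\mu$ and $(1-\chi)\Lambda\varphi_\mu$ converge in $L^2$.
Thus $u_\mu$ converges in $\V$ to a solution of (\ref{reduced}) for
which $\psi$ has the single component
\[
\tilde\psi_Y(\sigma)=-\sigma^{-1}\left(1+\Theta_N(\sigma)\right)\tilde\eta_Y(\sigma).
\]
By (\ref{norms}), $\psi\in\dot H^{\kappa/2}\cap\dot H^{\kappa/2+\varepsilon}$,
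so the limiting $g$ lies in $H^{\varepsilon-\kappa/2}(B)$. Finally,
$\tilde\psi_Y(0)\neq0$ because the zero of $1+\Theta_N$ is simple. The
proof of Theorem \ref{T1} is complete.

\bigskip

Every $u\in C^2(\overline\Omega)$ which satisfies (\ref{bc}) is a weak
solution with $f=Lu$. Hence $\iint_\Omega v_{Y,j}Lu\,dxdy=0$ for all
such $u$. This is the weak form of the homogeneous adjoint problem, and
we obtain:

\begin{corollary}\label{C1}
Under the hypotheses of Theorem \ref{T1}, the problem
\[
Lv=0\ \mbox{ in }\Omega,\qquad v=0\ \mbox{ on }\Sigma_0\cup\Sigma_2
\]
has infinitely many linearly independent weak solutions in
$L^2(\Omega)$. The functions $f$ for which (\ref{eq}), (\ref{bc}) is
weakly solvable form a closed subspace of infinite codimension in
$L^2(\Omega)$. They also have infinite codimension within
$C_0^\infty(\Omega)$.
\end{corollary}

\section{Singular solutions to the Protter--Morawetz problem}

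We now drop the condition on $\Sigma_0$, the hypothesis that $\Omega^+$
is star-shaped, and every restriction on growth at $\Sigma_2$ and its
vertex. By a \emph{singular solution} we mean a function
$u\in L^2_{\rm loc}(\Omega\cup\mathcal C)$ which vanishes outside
$\Omega$ and satisfies (\ref{weak}). The proof below applies
H\"ormander's method for proving nonsolvability \cite{Ho1} to the rays
described in Sec.\ 1.1.

\begin{theorem}\label{T2}
Let $n\geq2$ and $m>0$, and let $Q\subset\Omega^-$ be a closed ball. In
the Fr\'echet space of smooth functions supported in $Q$, the functions
$f$ which admit a singular solution form a set of the first category.
\end{theorem}

\emph{Proof}. Let $(x_1,y_1)$ be the center of $Q$. As $n\geq2$ and
$|x_1|>\tau(y_1)$, there is a unit vector $\omega$ with
$x_1\cdot\omega=\tau(y_1)$. The point $x_0=x_1-\tau(y_1)\omega$ lies in
$B'$ and is perpendicular to $\omega$. On the curve
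\[
\Gamma=\{(x_0\pm\tau\omega,y):\ y\leq0,\ \tau\leq1\}
\]
we have $|x|^2=|x_0|^2+\tau^2>\tau^2$. So $\Gamma$ lies in
$\Omega\cup\mathcal C$, passes through $(x_1,y_1)$, and has both ends
outside $\overline\Omega$.

Choose $\zeta\in C_0^\infty(\Omega\cup\mathcal C)$ equal to 1 near
$\Gamma\cup Q$. Choose a smooth function $\theta\geq0$, equal to 1 near
$(x_1,y_1)$, whose support lies in $Q$ and misses the branch
$x=x_0-\tau\omega$. Let $\beta\neq0$ be a smooth function supported in
a small neighborhood of $\omega$ in $\R^n$. For $\lambda\geq1$ put
\[
V_\lambda(x,y)=\int\beta(\xi)\,e^{i\lambda(x-x_0)\cdot\xi}\,
\mathcal A\left(\lambda^\kappa|\xi|^\kappa y\right)d\xi .
\]
This function is of class $C^2$ and satisfies $LV_\lambda=0$.

The functions $(y\partial_y)^j\mathcal A$ and
$(y\partial_y)^j\mathcal A'$ are locally bounded and decay rapidly as
$y\to+\infty$. As $y\to-\infty$,
\[
\mathcal A(y)=e^{i\tau}\alpha(\tau)+e^{-i\tau}\overline{\alpha(\tau)},
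\]
where $\alpha$ is an elliptic symbol of order $(\kappa-1)/2$. Integrating
by parts in $\xi$, we see that $V_\lambda$ and its first derivatives
decay faster than every power of $\lambda$, locally uniformly, off the
set
\[
\{(x_0\pm\tau\xi/|\xi|,y):\ y\leq0,\ \xi\in\operatorname{supp}\beta\}.
\]
If the support of $\beta$ is small enough, it follows that
\[
\epsilon_\lambda=\|L(\zeta V_\lambda)\|_{L^2(\Omega)}+e^{-\lambda}
\]
decays faster than every power of $\lambda$.

At levels $y$ near $y_1$, one of the two oscillatory parts of
$V_\lambda$ is concentrated where $\theta=1$, and the other is
negligible on the support of $\theta$. Plancherel's Theorem therefore
gives, for large $\lambda$,
\begin{equation}\label{lower}
\iint\theta|V_\lambda|^2\,dxdy\geq c\lambda^{-n-1+\kappa}.
\end{equation}

Identity (\ref{weak}) extends by approximation to test functions of
class $C^2$. If $f$ admits a singular solution, then the choice
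$\phi=\zeta V_\lambda$ shows that
$\epsilon_\lambda^{-1}\iint fV_\lambda\,dxdy$ is bounded in $\lambda$.
Suppose that this holds for a set of $f$ of the second category. By the
Banach--Steinhaus Theorem there are constants $C$ and $q$ such that
\[
\left|\iint fV_\lambda\,dxdy\right|\le C\epsilon_\lambda\|f\|_{C^q}
\]
for all smooth $f$ supported in $Q$. For $f=\theta\overline{V_\lambda}$
the right-hand side decays faster than every power of $\lambda$. This
contradicts (\ref{lower}) and proves Theorem \ref{T2}.

\bigskip

\textbf{Remarks}. \emph{i}) Weak solutions are unique for an arbitrary
cap. Lemma \ref{L3} does not use (\ref{star}), and when $f=0$ we may
take $v=u$ in (\ref{reduced}) to obtain $\|u\|_\sharp=0$. If $n$ is odd
there are no critical harmonics, so the Lax--Milgram Theorem replaces
Sec.\ 2.2 and all of Theorem \ref{T1} holds for an arbitrary cap. It is
for even $n$, and in particular for Protter's original problem, that we
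use the auxiliary problem (\ref{aux}).

\emph{ii}) By (\ref{energy}), the extension of a weak solution by zero
is locally of class $H^{1/2}$ on each horizontal section of
$\mathcal C$. Such a function cannot have a jump. So a weak solution
which is continuous up to $\Sigma_1$ vanishes there in the ordinary
sense.

\emph{iii}) Theorem \ref{T1} gives finite energy in the elliptic
region. We do not claim finite energy in $\Omega^-$, or that the
orthogonality conditions suffice for smoothness up to the boundary. The
proof also uses the homogeneity of $K$ and the fact that $\Sigma_1$ is
characteristic.

\emph{iv}) For $n=1$ the only harmonics are those of degrees 0 and 1,
and $\lfloor(n+2\ell)/4\rfloor$ vanishes for both. The count in Theorem
\ref{T1} is thus consistent with the well-posedness of the plane
problem.

\subsection{The three-dimensional Tricomi equation}

Take $n=2$ and $m=1$, so that eq.\ (\ref{eq}) becomes
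\[
y\left(u_{x_1x_1}+u_{x_2x_2}\right)+u_{yy}=f .
\]
Let $\Sigma_0$ be any star-shaped surface of revolution, such as the
normal surface $|x|^2+\frac49y^3=1$. In polar coordinates
$(r,\vartheta)$, consider
\[
f=f_\ell(r,y)\cos\ell\vartheta .
\]
Here $\kappa=2/3$ and $N=2\ell+2$, so Theorem \ref{T1} imposes exactly
$\lfloor(\ell+1)/2\rfloor$ conditions on $f_\ell$. Those in
(\ref{moments}) read
\[
\int_0^1\left(\varphi_Y-\varphi_{0,Y}\right)r^{\ell-2j+1/3}\,dr=0,
\qquad1\leq j\leq\ell/2 .
\]
If $\ell$ is odd there is one more, which excludes a singularity
$r^{-2/3}\cos\ell\vartheta$ at the center of the sonic disc.

In particular, the axially symmetric problem is uniquely solvable for
every square-integrable $f$. But unconditional solvability already
fails for the first harmonic.

\begin{thebibliography}{99}

\bibitem{Al} S. A. Aldashev, Nonuniqueness of the solution of the
Gellerstedt space problem for one class of many-dimensional
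hyperbolic-elliptic equations, \emph{Ukrainian Math. J.} \textbf{62}
(2010).

\bibitem{AS} A. K. Aziz and M. Schneider, Frankl--Morawetz problem in
$\R^3$, \emph{SIAM J. Math. Anal.} \textbf{10} (1979), 913--921.

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem
related to the fractional Laplacian, \emph{Comm. Partial Differential
Equations} \textbf{32} (2007), 1245--1260.

\bibitem{C} G.-Q. G. Chen, Morawetz's contributions to the mathematical
theory of transonic flows, shock waves, and partial differential
equations of mixed type, \emph{Bull. Amer. Math. Soc.} \textbf{61}
(2024), 161--171.

\bibitem{CKS} R. C\^ote, C. E. Kenig, and W. Schlag, Energy partition
for the linear radial wave equation, \emph{Math. Ann.} \textbf{358}
(2014), 573--607.

\bibitem{D} V. P. Didenko, On the generalized solvability of the
Tricomi problem, \emph{Ukrainian Math. J.} \textbf{25} (1973), 10--18.

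\bibitem{He} S. Helgason, \emph{The Radon Transform}, 2nd ed.,
Birkh\"auser, Boston, 1999.

\bibitem{Ho1} L. H\"ormander, Differential equations without solutions,
\emph{Math. Ann.} \textbf{140} (1960), 169--173.

\bibitem{KLLS} C. Kenig, A. Lawrie, B. Liu, and W. Schlag, Channels of
energy for the linear radial wave equation, \emph{Adv. Math.}
\textbf{285} (2015), 877--936.

\bibitem{K} V. A. Kondrat'ev, Boundary value problems for elliptic
equations in domains with conical or angular points, \emph{Trans.
Moscow Math. Soc.} \textbf{16} (1967), 227--313.

\bibitem{LaP1} P. D. Lax and R. S. Phillips, Local boundary conditions
for dissipative symmetric linear differential operators, \emph{Comm.
Pure Appl. Math.} \textbf{13} (1960), 427--455.

\bibitem{LaP2} P. D. Lax and R. S. Phillips, \emph{Scattering Theory},
Academic Press, New York, 1967.

\bibitem{LMP} D. Lupo, C. S. Morawetz, and K. R. Payne, On closed
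boundary value problems for equations of mixed elliptic-hyperbolic
type, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 1319--1348.

\bibitem{LP} D. Lupo and K. R. Payne, Critical exponents for semilinear
equations of mixed elliptic-hyperbolic and degenerate types,
\emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 403--424.

\bibitem{LPP} D. Lupo, K. R. Payne, and N. I. Popivanov, Nonexistence
of nontrivial solutions for supercritical equations of mixed
elliptic-hyperbolic type, in \emph{Contributions to Nonlinear
Analysis}, Birkh\"auser, Basel, 2006, 371--390.

\bibitem{Mo1} C. S. Morawetz, A weak solution for a system of equations
of elliptic-hyperbolic type, \emph{Comm. Pure Appl. Math.} \textbf{11}
(1958), 315--331.

\bibitem{Mo2} C. S. Morawetz, Mixed equations and transonic flow,
\emph{J. Hyperbolic Differ. Equ.} \textbf{1} (2004), 1--26.

\bibitem{O} T. H. Otway, Unique solutions to boundary value problems in
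the cold plasma model, \emph{SIAM J. Appl. Math.} \textbf{70} (2010),
3045--3053.

\bibitem{PPT} N. Popivanov, T. Popov, and A. Tesdall, Semi-Fredholm
solvability in the framework of singular solutions for the (3+1)-D
Protter--Morawetz problem, \emph{Abstr. Appl. Anal.} (2014), Art.\ ID
260287.

\bibitem{PS} N. Popivanov and M. Schneider, The Darboux problems in
$\R^3$ for a class of degenerating hyperbolic equations, \emph{J. Math.
Anal. Appl.} \textbf{175} (1993), 537--578.

\bibitem{Pr} M. H. Protter, New boundary value problems for the wave
equation and equations of mixed type, \emph{J. Rational Mech. Anal.}
\textbf{3} (1954), 435--446.

\bibitem{To} K.-C. Tong, On a boundary value problem for the wave
equation, \emph{Science Record (N.S.)} \textbf{1} (1957), 277--278.

\bibitem{T} F. G. Tricomi, Sulle equazioni lineari alle derivate
parziali di secondo ordine, di tipo misto, \emph{Atti Accad. Naz.
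Lincei Mem. Cl. Sci. Fis. Mat. Nat.} (5) \textbf{14} (1923), 133--247.

\bibitem{Y} D. Yafaev, Sharp constants in the Hardy--Rellich
inequalities, \emph{J. Funct. Anal.} \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
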